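\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hyperfootnotes=false]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\vS}{\vec S}
\newcommand{\vs}{\overrightarrow{s}}
\newcommand{\sv}{\overleftarrow{s}}
\newcommand{\vr}{\overrightarrow{r}}
\newcommand{\rv}{\overleftarrow{r}}
\newcommand{\vt}{\overrightarrow{t}}
\newcommand{\tv}{\overleftarrow{t}}
\newcommand{\cl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label=\textrm{(\roman*)},font=\normalfont}

\title{A short proof of the tangle structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Von Bergen and Diestel proved that a finite ordered separation system has an efficient and irreducible ordered $\F$-tangle structure tree whenever $\F$ is standard and rich. We give a short proof of this theorem in its full generality. It starts from the naive search tree for consistent orientations and prunes it as far as possible while every remaining leaf keeps a certificate. That the result is a structure tree, that it is efficient, and that it is irreducible all follow from this one minimal choice.
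\end{abstract}

\maketitle

\section{Introduction}

\noindent
Tangles go back to Robertson and Seymour~\cite{GMX}, who used them to describe a highly connected part of a graph indirectly, by saying for each separation of low order on which side that part is to be found. Such a description needs little more than a partial ordering of the oriented separations and a way to reverse them. It therefore makes sense in any \emph{abstract separation system}~\cite{ASS}. There, an $\F$-tangle is a consistent orientation of all the separations that includes no set from a given collection~$\F$ of obstructions.

Two kinds of tree have accompanied tangles from the start: one tells the tangles apart, the other certifies that there are none. Their abstract versions~\cite{Profiles,Duality} restrict the form of~$\F$. Von Bergen and Diestel~\cite{TSTs} recently found a single kind of decision tree, the \emph{tangle structure tree}, that serves both purposes for much more general~$\F$. Each of its branches either determines a tangle or exhibits an obstruction. Their main theorem \cite[Theorem~6.1]{TSTs} says that if $\F$ is `standard' and `rich', then there is such a tree that is also `ordered', `efficient' and `irreducible'. Applications to the two classical kinds of tree follow in~\cite{TSTs2}.

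The proof in~\cite{TSTs}, which is the only one we know of, has two stages. The first grows an auxiliary structure tree, branching at each node on a separation of least order that the branch so far leaves undecided. Which separation this is depends on the branch, and so the closures of all branches have to be controlled. They are shown to be consistent, to have their strongly efficient subsets on the branch itself, and to eclipse none of its labels \cite[Lemmas 2.2, 4.2, 4.5 and~4.9]{TSTs}. The second stage determines which contractions turn a structure tree into another structure tree, and checks what they preserve \cite[Section~5]{TSTs}.

The proof given here needs no auxiliary structure tree. We list the separations once, by increasing order, and take the tree of all consistent orientations of initial segments of the list. This is in general not a structure tree: it need not branch where it should, it need not be efficient, and it takes no notice of~$\F$. But each of its leaves has a certificate made of \emph{records}, oriented separations that exceed no earlier one on their branch. We prune the tree as far as we can while every remaining leaf keeps such a certificate. Every label that survives is then needed by some leaf, which gives irreducibility. In particular it is a record, and this gives both the correct branching and efficiency. Thus neither the four lemmas on closures nor the characterization of admissible contractions is required.

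Several ingredients are borrowed. Our initial tree is the search tree of Elbracht, Kneip and Teegen~\cite[Section~1]{EKT}, also used by Klepper et al.~\cite{Clustering}, with the test against~$\F$ left out. The pruning move is the operation $T_{w\to v}$ of~\cite{TSTs}, applied to a wider class of trees; the same principle underlies backjumping in constraint satisfaction~\cite{Prosser}. The last case in the proof of Lemma~\ref{lem:cert} adapts the proof of Diestel's extension lemma \cite[Lemma~4.1]{ASS}. No result from these papers is assumed.

Sections~\ref{sec:basics} and~\ref{sec:trees} recall the terms in which the theorem is stated. Its proof takes up Sections~\ref{sec:cert} and~\ref{sec:main}. In Section~\ref{sec:apps} we recover two further theorems of~\cite{TSTs}.

\section{Tangle basics}\label{sec:basics}

\noindent
The definitions in this section and the next are those of~\cite{TSTs}.

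A \emph{separation system} is a poset $(\vS,\le)$ with an order-reversing involution $\vs\mapsto\sv$. All our separation systems are finite.%
\footnote{This assumption is tacit in~\cite{TSTs}, where it makes the construction terminate. The theorem fails without it. If $\vS$ is an infinite antichain and $\F=\emptyset$, a structure tree can have no leaf, whereas an irreducible one must have a leaf.}
The sets $s=\{\vs,\sv\}$ are its \emph{separations}, and $S$ is the set of these. The two \emph{orientations} $\vs,\sv$ of~$s$ may be comparable, or even equal. We call $\vs$ \emph{trivial} if some $r\in S$ satisfies both $\vr<\vs$ and $\rv<\vs$. The system is \emph{ordered} if each $s\in S$ is assigned a real number~$|s|$, its \emph{order}. Distinct separations may have the same order.

An \emph{orientation} of a set $S'\subseteq S$ is a set~$\tau$ consisting of one orientation of each $s\in S'$. We then say that $\tau$ \emph{orients} these~$s$, and call it a \emph{partial orientation} of~$S$. A set $\sigma\subseteq\vS$ is \emph{consistent} if there are no $\vr,\sv\in\sigma$ with $r\ne s$ and $\vr<\vs$. Its \emph{closure} is then
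\[
 \cl\sigma:=\sigma\cup\{\,\vs\in\vS : \vr<\vs\text{ for some }\vr\in\sigma\text{ with }r\ne s\,\}.
\]
All we need to know about closures is the following familiar observation; compare \cite[Lemma~4.2]{ASS} and \cite[Lemma~2.1]{TSTs}.

\begin{lemma}\label{lem:closure}
Let $\tau$ be a consistent partial orientation of~$S$, and let $\sigma\subseteq\tau$.
\begin{enumerate}
\item If $\vs\in\cl\sigma$ and $\tau$ orients~$s$, then $\vs\in\tau$.
\item If $\sigma$ contains all the minimal elements of~$\tau$, then $\tau\subseteq\cl\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $\tau$ contains~$\sv$, as well as some $\vr<\vs$ with $r\ne s$.

(ii) Every $\vs\in\tau\setminus\sigma$ exceeds a minimal element $\vr$ of~$\tau$, and $r\ne s$ because $\tau$ contains only one orientation of~$s$.
\end{proof}

Let $\F$ be a set. An \emph{$\F$-tangle} of~$S$, or just a \emph{tangle}, is a consistent orientation of~$S$ that has no subset in~$\F$.

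\section{Tangle structure trees}\label{sec:trees}

\noindent
From now on, let $\vS$ be an ordered separation system and $\F$ a set.

In a rooted tree~$T$ we write $u\le_T v$ if $u$ lies on the path from the root to~$v$. A \emph{leaf} is a node without children. When we write an edge as~$vw$, its end $w$ is a child of~$v$. Given a labelling $\beta\colon E(T)\to\vS$, we let $\beta_v$ be the set of labels on the path from the root to~$v$.

Such a labelled tree is a \emph{separation tree} if each non-leaf~$v$ has a separation $s_v\in S$ whose orientations label the edges from $v$ to its children bijectively, and $s_u\ne s_v$ for all non-leaves $u<_T v$. It is \emph{consistent} if all the sets $\beta_v$ are, and \emph{ordered} if $|s_u|\le|s_v|$ for all non-leaves $u\le_T v$. In a consistent separation tree, a leaf $\ell$ is a \emph{tangle leaf} if $\cl{\beta_\ell}$ is a tangle, and \emph{forbidden} if $\beta_\ell$ has a subset in~$\F$.

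\begin{definition}
A consistent separation tree is an \emph{$\F$-tangle structure tree} of~$\vS$ if each of its leaves is a tangle leaf or forbidden, and no $\beta_v$ with $v$ a non-leaf has a subset in~$\F$.
\end{definition}

An edge $vw$ is \emph{necessary} for a leaf $\ell\ge_T w$ if either $\ell$ is a tangle leaf and $\beta(vw)$ is minimal in~$\cl{\beta_\ell}$, or $\ell$ is forbidden and $\beta(vw)$ lies in every subset of $\beta_\ell$ that belongs to~$\F$. A structure tree is \emph{irreducible} if each of its edges is necessary for some leaf.

Let $\vr<\vs$. Then $\vr$ \emph{eclipses}~$\vs$ if $|r|<|s|$, and it \emph{weakly eclipses}~$\vs$ if $|r|\le|s|$. A consistent separation tree is \emph{efficient} if it has no leaf~$\ell$ such that an element of $\cl{\beta_\ell}$ eclipses an element of~$\beta_\ell$. A subset $\sigma$ of a set $\tau\subseteq\vS$ is \emph{strongly efficient} in~$\tau$ if no element of~$\tau$ weakly eclipses an element of~$\sigma$.

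\begin{definition}
The set $\F$ is \emph{standard} for~$\vS$ if $\{\sv\}\in\F$ whenever $\vs$ is trivial. It is \emph{rich} for~$\vS$ if, for each consistent orientation $\tau$ of~$S$ that is not a tangle, some $\sigma\in\F$ is a strongly efficient subset of~$\tau$.
\end{definition}

\section{Existence of certificates}\label{sec:cert}

\noindent
Fix a linear ordering $\prec$ of~$S$ such that $r\prec s$ whenever $|r|<|s|$. A \emph{prefix} is a consistent orientation of an initial segment of~$(S,\prec)$, which may be empty or all of~$S$. If a prefix~$v$ does not orient all of~$S$, let $s_v$ be the first separation it does not orient. The \emph{successors} of~$v$ are the prefixes $v\cup\{\vs\}$ with $s=s_v$. A prefix with no successor is \emph{maximal}; this includes all the consistent orientations of~$S$.

Call an element $\vs$ of a prefix~$\tau$ a \emph{record} of~$\tau$ if there is no $\vr\in\tau$ with $r\prec s$ and $\vr<\vs$. Minimal elements of~$\tau$, for example, are records. The records are exactly the choices that could have been made the other way:
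\begin{equation}\label{eq:flip}
\parbox{.85\textwidth}{\itshape If a prefix $\tau$ includes a successor $v\cup\{\vs\}$ of~$v$, then $\vs$ is a record of~$\tau$ if and only if $v\cup\{\sv\}$ is a successor of~$v$ too.}
\end{equation}
Indeed, both conditions say that $v$ has no element $\vr<\vs$.

\begin{definition}
Let $\tau$ be a maximal prefix. If $\tau$ is a tangle, its only \emph{certificate} is the set of its minimal elements. If not, its \emph{certificates} are those sets of records of~$\tau$ that belong to~$\F$.
\end{definition}

In both cases, certificates consist of records. The next lemma is the only place where the assumptions on~$\F$ are used.

\begin{lemma}\label{lem:cert}
If $\F$ is standard and rich for~$\vS$, then every maximal prefix has a certificate.
\end{lemma}

\begin{proof}
Let $\tau$ be a maximal prefix; we may assume that it is not a tangle. If it orients all of~$S$, it has a strongly efficient subset in~$\F$. This subset consists of records, since $r\prec s$ implies $|r|\le|s|$.

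Otherwise, neither orientation of $s:=s_\tau$ can be added to~$\tau$ consistently. So $\tau$ has elements $\vr<\vs$ and $\vt<\sv$, and we may choose $\vr$ minimal in~$\tau$. As $\vr<\vs<\tv$, the consistency of~$\tau$ gives $r=t$, and hence $\vr=\vt$. Thus $\vs,\sv<\rv$, so $\rv$ is trivial. Therefore $\{\vr\}\in\F$, and this is a certificate.
\end{proof}

\section{The \texorpdfstring{$\F$}{F}-tangle structure theorem}\label{sec:main}

\noindent
The prefixes form a tree with root~$\emptyset$ in which the children of a node are its successors. We call it the \emph{search tree}. Our structure tree will differ from it in that it may skip ahead.

\begin{definition}
A \emph{skeleton} is a rooted tree whose nodes are prefixes, and in which every node~$v$ has exactly one child $w\supseteq v\cup\{\vs\}$ for each of its successors $v\cup\{\vs\}$, and no other children. The edge to this child has the label $\beta(vw):=\vs$.
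\end{definition}

The leaves of a skeleton~$T$ are maximal prefixes. As the nodes grow strictly along every path from the root, we have
\begin{equation}\label{eq:skeleton}
 \beta_v\subseteq v\ \text{ for all nodes }v,\qquad s_u\prec s_v\ \text{ for all non-leaves }u<_T v.
\end{equation}
Call $T$ \emph{certified} if, for every leaf~$\ell$, the set $\beta_\ell$ includes a certificate of~$\ell$.

\begin{theorem}[von Bergen and Diestel {\cite[Theorem~6.1]{TSTs}}]\label{thm:main}
For every ordered separation system~$\vS$, and every set $\F$ that is standard and rich for it, there is an $\F$-tangle structure tree of~$\vS$ that is ordered, efficient and irreducible.
\end{theorem}

\begin{proof}
The search tree is a skeleton with $\beta_v=v$ for all~$v$, so by Lemma~\ref{lem:cert} it is certified. Let $T$ be a certified skeleton with as few nodes as possible. Then:
\begin{equation}\label{eq:needed}
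\parbox{.85\textwidth}{\itshape For every edge $vw$ there is a leaf $\ell\ge_T w$ such that $\beta(vw)$ lies in every certificate of~$\ell$ that is included in~$\beta_\ell$.}
\end{equation}
To see this, replace the subtree of~$T$ rooted at~$v$ with the subtree rooted at~$w$. This gives a smaller skeleton: if $v$ had a parent~$u$, then $w\supseteq v\supseteq u\cup\{\beta(uv)\}$, and the new edge $uw$ inherits the label of~$uv$. Its leaves are leaves of~$T$, and their sets $\beta_\ell$ are unchanged except that those with $\ell\ge_T w$ have lost~$\beta(vw)$. Since the new skeleton is not certified, one of the latter leaves is as claimed in~\eqref{eq:needed}.

\step{$T$ is a consistent and ordered separation tree.}
Let $vw$ be any edge, with label~$\vs$ say, and let $\ell$ be as in~\eqref{eq:needed}. As $\beta_\ell$ does include a certificate of~$\ell$, the label $\vs$ is a record of~$\ell$. By~\eqref{eq:flip}, then, $v\cup\{\sv\}$ is a successor of~$v$. So each orientation of~$s_v$ labels exactly one edge from $v$ to a child, and the assertion follows from~\eqref{eq:skeleton}. Moreover, the converse implication in~\eqref{eq:flip} shows that $\vs$ is a record of every prefix that includes~$w$. Hence
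\begin{equation}\label{eq:records}
 \textit{for every leaf $\ell$, the set $\beta_\ell$ consists of records of~$\ell$.}
\end{equation}

\step{$T$ is efficient.}
Suppose that $\vr\in\cl{\beta_\ell}$ eclipses $\vs\in\beta_\ell$ for some leaf~$\ell$. Then $r\prec s$, so the prefix $\ell$ orients~$r$. By Lemma~\ref{lem:closure}\,(i) we have $\vr\in\ell$, which contradicts~\eqref{eq:records}.

\step{Every leaf $\ell$ is a tangle leaf or forbidden.}
Recall that $\beta_\ell\subseteq\ell$ includes a certificate of~$\ell$. If the prefix $\ell$ is a tangle, Lemma~\ref{lem:closure} therefore gives $\cl{\beta_\ell}=\ell$, and $\ell$ is a tangle leaf. If not, the certificate belongs to~$\F$, and $\ell$ is forbidden.

\step{Every edge $vw$ is necessary for some leaf.}
Let $\ell$ be as in~\eqref{eq:needed}. If $\ell$ is a tangle, then $\beta(vw)$ is a minimal element of $\ell=\cl{\beta_\ell}$. If not, then by~\eqref{eq:records} every subset of $\beta_\ell$ that belongs to~$\F$ is a certificate of~$\ell$, and thus contains~$\beta(vw)$.

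\step{If $v$ is not a leaf, then $\beta_v$ has no subset in~$\F$.}
Suppose $\sigma$ is such a subset. Pick an edge~$vw$ and a leaf $\ell$ for which it is necessary. As $\sigma\subseteq\beta_\ell$, this is not a tangle leaf, so $\beta(vw)\in\sigma\subseteq v$. But $v$ does not orient~$s_v$.
\end{proof}

Like the original proof, this one is constructive. The minimality of~$T$ was used only for~\eqref{eq:needed}. So we may start from the search tree and perform the above replacement at edges that violate~\eqref{eq:needed}, in any order, until there are none.

For an example, let $S=\{r,s\}$ with $|r|<|s|$, where $\vS$ has four elements and its only strict relations are $\vr<\vs$ and $\sv<\rv$. Let $\F=\{\{\vr\},\{\vs\},\{\sv\}\}$, which is standard and rich. The maximal prefixes are $\{\vr,\vs\}$, $\{\rv,\vs\}$ and~$\{\rv,\sv\}$, and their certificates are $\{\vr\}$, $\{\vs\}$ and~$\{\sv\}$, respectively. As none of these contains~$\rv$, we can replace the whole search tree with its subtree rooted at~$\{\rv\}$. This leaves two edges, labelled $\vs$ and~$\sv$. There is no other irreducible structure tree, since an edge labelled~$\rv$ can never be necessary.%
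\footnote{The example also shows that efficiency has to refer to $\cl{\beta_\ell}$, as it does in \cite[Theorem~6.1]{TSTs} and here, rather than to all consistent orientations $\tau\supseteq\beta_\ell$ of~$S$: for $\beta_\ell=\{\vs\}$ and $\tau=\{\vr,\vs\}$, the label $\vs$ is eclipsed in~$\tau$. So the efficiency clauses in parts (iii) and~(v) of \cite[Theorem~6.2]{TSTs}, a list of properties of structure trees, do not hold as stated.}

\section{Applications: duality and thoroughly ordered trees}\label{sec:apps}

\noindent
Let $\F$ be standard and rich for~$\vS$. The duality theorem of von Bergen and Diestel follows from Theorem~\ref{thm:main} just as it does in their paper.

\begin{corollary}[{\cite[Theorem~6.5]{TSTs}}]
There is no $\F$-tangle of~$S$ if and only if $\vS$ has an $\F$-tangle structure tree whose leaves are all forbidden. In that case it has one that is ordered, efficient and irreducible.
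\end{corollary}

\begin{proof}
If there is no tangle, the tree from Theorem~\ref{thm:main} has no tangle leaf. Conversely, let $\tau$ be a tangle. In any structure tree, the edges with labels in~$\tau$ lead from the root to a leaf~$\ell$. As $\beta_\ell\subseteq\tau$, this leaf is not forbidden.
\end{proof}

The auxiliary trees of the original proof have uses of their own~\cite{TSTs2}, so let us note that they, too, can be read off the search tree. A consistent separation tree is \emph{thoroughly ordered} if, for each non-leaf~$v$, the separation $s_v$ is one of least order among those that have no orientation in~$\cl{\beta_v}$.

\begin{theorem}[{\cite[Theorem~4.6]{TSTs}}]
Some $\F$-tangle structure tree of~$\vS$ is thoroughly ordered.
\end{theorem}

\begin{proof}
If the label of an edge $vw$ of the search tree is not a record of~$w$, then by~\eqref{eq:flip} the node $w$ is the only child of~$v$. Contract every such edge onto~$w$. By~\eqref{eq:flip} and~\eqref{eq:skeleton}, the resulting skeleton is a consistent separation tree in which each $\beta_v$ is the set of all records of~$v$. It is certified by Lemma~\ref{lem:cert}, so as before each leaf is a tangle leaf or forbidden.

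Let $v$ be a non-leaf. By Lemma~\ref{lem:closure}\,(ii) we have $v\subseteq\cl{\beta_v}$, so every $r\prec s_v$ has an orientation in~$\cl{\beta_v}$. But $s_v$ has none, since neither of its orientations lies in~$v$ or exceeds an element of~$v$. Hence the tree is thoroughly ordered. To make it a structure tree, delete the proper descendants of every node $v$ for which $\beta_v$ has a subset in~$\F$.
\end{proof}

\end{document}
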